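# A short proof that the two-barrier Skorokhod map is Lipschitz in p-variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falkowski and Słomiński proved that the Skorokhod map with two moving barriers is Lipschitz in the $p$-variation norm. They deduced that sweeping processes driven by paths of finite $p$-variation, $p<2$, are well posed. We prove their estimate, with its sharp constant, directly from the definition in two short steps. The proof needs no discretisation, optimal partition, case analysis or Skorokhod topology. We then prove their well-posedness theorem under its original hypotheses by a contraction argument that is global in time.

## 1. Statements

All paths are càdlàg functions on $[0,\infty)$. Inequalities between vectors are coordinatewise. For $1\le p<\infty$ and an interval $I$, put

$$V_p(x;I)=\sup\Big(\sum_i|x_{t_i}-x_{t_{i-1}}|^p\Big)^{1/p},$$

where the supremum is over finite increasing sequences in $I$. Write

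$$\|x\|_t=|x_0|+V_p(x;[0,t]),\qquad \|x\|_{t-}=|x_0|+V_p(x;[0,t)).$$

Let $y,l,u$ be paths in $\mathbb R^d$ with $l\le u$ and $l_0\le y_0\le u_0$. A pair of paths solves the *extended Skorokhod problem* [4], written $(x,k)=\mathrm{ESP}(y,l,u)$, if

$$x=y+k,\qquad l\le x\le u,\qquad k_0=0,$$

and the following hold in each coordinate for all $0\le s<t$.

- **(S1)** If $x>l$ on $(s,t]$, then $k_t\le k_s$. If $x<u$ on $(s,t]$, then $k_t\ge k_s$.
- **(S2)** If $x_t>l_t$, then $k_t\le k_{t-}$. If $x_t<u_t$, then $k_t\ge k_{t-}$.

The barriers may touch, and $k$ may have infinite variation.

The main estimate of Falkowski and Słomiński is the following.

**Theorem 1** ([1, Theorem 2.2 and Corollary 2.4]). *Let $(x,k)=\mathrm{ESP}(y,l,u)$ and $(x',k')=\mathrm{ESP}(y',l,u)$. Let $1\le p<\infty$ and $T\ge0$. If $d=1$, then*

$$\|k-k'\|_T\le\|y-y'\|_T. \tag{1}$$

*In any dimension $d$,*

$$\|k-k'\|_T\le d\,\|y-y'\|_T,\qquad \|x-x'\|_T\le(d+1)\,\|y-y'\|_T. \tag{2}$$

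For the well-posedness theorem, let $1\le p<2$, and let $\mathcal V$ be the space of paths in $\mathbb R^d$ of locally finite $p$-variation. The data are:

- a real path $a$ of locally finite variation, and a path $z\in\mathcal V$;
- barriers $l,u$ with $l\le h\le u$ for some $h\in\mathcal V$;
- an initial point $\xi$ with $l_0\le\xi\le u_0$.

The coefficients are Borel functions $f(t,x)\in\mathbb R^d$ and $g(t,x)\in\mathbb R^{d\times d}$, with $g$ differentiable in $x$. We assume conditions (F) and (G) of [1]. That is, for some $L$ and some $\beta\in(1-1/p,1]$,

$$|f(t,x)|\le L(1+|x|),\qquad |g(t,x)-g(s,x')|\le L\big(|t-s|^\beta+|x-x'|\big), \tag{3}$$

and for every $N$ there are $L_N$ and $\alpha_N\in(p-1,1]$ such that, for $|x|,|x'|\le N$,

$$\begin{aligned}|f(t,x)-f(t,x')|&\le L_N|x-x'|,\\ |\nabla_xg(t,x)-\nabla_xg(s,x')|&\le L_N\big(|t-s|^\beta+|x-x'|^{\alpha_N}\big).\end{aligned} \tag{4}$$

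We use operator norms for $g$ and $\nabla_x g$, which affects only the constants. For $x\in\mathcal V$ put

$$Y(x)_t=\xi+\int_0^tf(r,x_{r-})\,da_r+\int_0^tg(r,x_{r-})\,dz_r .$$

The first integral is a Lebesgue–Stieltjes integral over $(0,t]$, and the second is a Young integral.

**Theorem 2** ([1, Theorems 3.3 and 5.2]).

*(a) There is exactly one pair $(x,k)$ with $x\in\mathcal V$ and $(x,k)=\mathrm{ESP}(Y(x),l,u)$. The Picard iterates*

$$(x^0,k^0)=\mathrm{ESP}(\xi,l,u),\qquad (x^n,k^n)=\mathrm{ESP}(Y(x^{n-1}),l,u)$$

*satisfy $\|x^n-x\|_T+\|k^n-k\|_T\to0$ for every $T$.*

*(b) Let $a,z,l,u,h$ be adapted processes on a filtered probability space, where as usual $\mathcal F_0$ contains the null sets. Let $\xi$ be $\mathcal F_0$-measurable, and suppose the hypotheses hold almost surely. Then the pathwise solution is adapted. It is therefore the unique strong solution, and the Picard iterates converge to it almost surely.*

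In particular, (b) covers $a_t=t$ and $z$ a fractional Brownian motion of Hurst index $H>1/2$. For $1/H<p<2$ its paths are locally $1/p$-Hölder, so they lie in $\mathcal V$.

## 2. Previous work and what is new

As recorded in [1], the case $p=1$ of (1) was treated by Słomiński and Wojciechowski [5], and Ferrante and Rovira [6] observed that the analogue in Hölder norms fails. Falkowski and Słomiński proved the estimate for general $p$, first for one barrier [2] and then for two [1].

Allan, Liu and Prömel [7] quote the one-barrier estimate. Gassiat and Mądry [8] use the two-barrier estimate, citing also the later paper [3]. I have not seen the text of [3]. The simplest proofs I know are those of [1, 2], which share one method.

**The earlier proof.** Put $w=k-k'$ and $v=y'-y$. The proof in [1, Section 6] starts with step functions and takes a partition that maximises the $p$-variation of $w$. It bounds $w$ at the partition points both above and below by values of $v$ on the preceding interval. This requires a case analysis of the last barrier contacts and an exchange argument using maximality. The general case then follows from stability of the Skorokhod problem in the $J_1$ topology.

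**The new proof of Theorem 1.** Only one of those two bounds is needed, namely the one in the direction in which $w$ has just moved. That bound holds on *every* interval and for arbitrary càdlàg data. This removes the maximising partition, the cases and the approximation.

Two ingredients are borrowed. Step 1 below adapts the last-time argument by which Burdzy, Kang and Ramanan prove uniqueness [4, Proposition 2.8], which is the case $v=0$. The comparison of alternating increments in Step 2 already appears in [1, 2].

**The new proof of Theorem 2.** In [1], the a priori bound, convergence and uniqueness are each proved interval by interval, with a separate treatment of the jump at each endpoint. Here all three follow from one lemma on weighted norms. It is a version, for drivers with jumps, of Bielecki's classical renorming [9]. The integral estimates in Lemma 3 are standard, and we include their proof.

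No result of [1, 2, 3] is used. The Euler scheme and coefficient-stability results of [1, Section 4] are separate applications and are not treated here.

## 3. Proof of Theorem 1

Let $d=1$, and put $w=k-k'$ and $v=y'-y$. Then $w_0=0$ and $w-v=x-x'$. At any time when $w>v$ we have $l\le x'<x\le u$, so $x>l$ and $x'<u$. Hence (S1) and (S2) give

$$w>v\text{ on }(s,t]\ \Longrightarrow\ w_t\le w_s,\qquad\qquad w_t>v_t\ \Longrightarrow\ w_t\le w_{t-}. \tag{5}$$

**Step 1.** *If $s<t$ and $w_s<w_t$, then $\sup_{(s,t]}v\ge w_t$.*

Suppose not. Then $c:=\max(w_s,\sup_{(s,t]}v)<w_t$. Let

$$\tau=\sup\{r\in[s,t]:w_r\le c\}.$$

On the possibly empty interval $(\tau,t]$ we have $w>c\ge v$, so $w_\tau\ge w_t>c$ by (5). Thus the supremum defining $\tau$ is not attained, which forces $\tau>s$ and $w_{\tau-}\le c$. But $w_\tau>c\ge v_\tau$, so (5) gives $w_\tau\le w_{\tau-}\le c$, a contradiction.

Exchanging the two solutions shows that Step 1 also holds for $(-w,-v)$.

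**Step 2.** Take $0=t_0<\dots<t_n\le T$ with $S:=\sum_i|w_{t_i}-w_{t_{i-1}}|^p>0$. Merging two adjacent increments whose product is nonnegative does not decrease $S$, because $p\ge1$. So we may assume that the increments are nonzero and that their signs $\sigma_1,\dots,\sigma_n$ alternate.

Fix $\varepsilon>0$ and put $r_0=0$. By Step 1 there are times $r_i\in(t_{i-1},t_i]$ with

$$\sigma_iw_{t_i}\le\sigma_iv_{r_i}+\varepsilon,\qquad i=1,\dots,n.$$

Since $w_0=0$ and $\sigma_{i-1}=-\sigma_i$, we get

$$\begin{aligned}|w_{t_1}-w_{t_0}|&=\sigma_1w_{t_1}\le|v_{r_1}-v_{r_0}|+|v_0|+\varepsilon,\\ |w_{t_i}-w_{t_{i-1}}|&=\sigma_iw_{t_i}+\sigma_{i-1}w_{t_{i-1}}\le|v_{r_i}-v_{r_{i-1}}|+2\varepsilon\qquad(i\ge2).\end{aligned} \tag{6}$$

The times $r_i$ increase, so Minkowski's inequality gives

$$S^{1/p}\le V_p(v;[0,T])+|v_0|+2n\varepsilon.$$

Let $\varepsilon\to0$ and take the supremum over partitions. This proves (1).

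In dimension $d$, apply (1) to each coordinate:

$$\|k-k'\|_T\le\sum_{j=1}^d\|(k-k')^j\|_T\le\sum_{j=1}^d\|(y-y')^j\|_T\le d\,\|y-y'\|_T.$$

Since $x-x'=(y-y')+(k-k')$, this proves (2). ∎

**Remarks.**

1. The constant in (1) is sharp. For $l=0$, $u=1$, $y_t=-t$ and $y'=0$, we have $k_t=t$ and $k'=0$.
2. The proof uses no regularity of the barriers and allows them to be infinite. So it also covers the one-barrier problem.
3. If $y_0=y'_0$, the proof gives more than (1). Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and superadditive, for example convex with $\varphi(0)=0$. Then $\varphi$ is nondecreasing and merging increments still works. So (6) yields
$$\sup\sum_i\varphi(|w_{t_i}-w_{t_{i-1}}|)\le\sup\sum_i\varphi(|v_{t_i}-v_{t_{i-1}}|),$$
with both suprema over partitions of $[0,T]$.

## 4. Proof of Theorem 2

We use two published facts. Both are needed just to define the Picard iterates, and both are also used in [1].

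**Solvability** [4, Theorem 2.6]. The problem $\mathrm{ESP}(y,l,u)$ has a unique solution. In each coordinate it is given by

$$-k_t=\max\Big\{0\wedge\inf_{[0,t]}(y-l),\ \sup_{s\le t}\Big((y_s-u_s)\wedge\inf_{[s,t]}(y-l)\Big)\Big\}. \tag{7}$$

**Young's inequality** ([10]; for paths with jumps see [11, Section 2.2] or [7, Section 2]). Let $G$ be a path of locally finite $q$-variation, where $1/p+1/q>1$. Then $J_t=\int_0^tG_{r-}\,dz_r$ exists as the limit of the sums $\sum_iG_{t_{i-1}}(z_{t_i}-z_{t_{i-1}})$. It is càdlàg, and

$$|J_t-J_s-G_s(z_t-z_s)|\le C_{p,q}\,V_q(G;[s,t))\,V_p(z;[s,t]).$$

Put $|G|_{q,t}=\sup_{[0,t)}|G|+V_q(G;[0,t))$. Summing $p$-th powers over a partition of $[s,t]$ gives

$$V_p(J;[s,t])\le(1+C_{p,q})\,|G|_{q,t}\,V_p(z;[s,t]). \tag{8}$$

Now fix $T>0$ and set $\omega(s,t)=V_1(a;[s,t])+V_p(z;[s,t])$.

**Lemma 3.** *There are constants $C$ and $C_N$ such that, for $x,x'\in\mathcal V$ and $0\le s<t\le T$,*

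$$V_p(Y(x);[s,t])\le C\,\omega(s,t)\,(1+\|x\|_{t-}), \tag{9}$$

*and, whenever $\|x\|_{T-},\|x'\|_{T-}\le N$,*

$$V_p(Y(x)-Y(x');[s,t])\le C_N\,\omega(s,t)\,\|x-x'\|_{t-}. \tag{10}$$

*Proof.* For $0<r\le t$ we have $|x_{r-}|\le\|x\|_{t-}$, and likewise for $x'$ and $x-x'$. Since $V_p\le V_1$, the $da$-integrals obey both bounds by (3) and (4). For the $dz$-integrals we use (8).

For (9), take $q=\max(p,1/\beta)$. Then $1/p+1/q>1$, and (3) with Minkowski's inequality gives

$$|g(\cdot,x)|_{q,t}\le|g(0,0)|+2L\big(T^\beta+\|x\|_{t-}\big).$$

For (10), take $\alpha=\alpha_N$ and $q=\max(p/\alpha,1/\beta)$. Again $1/p+1/q>1$. Write

$$g(r,x_r)-g(r,x'_r)=D_r(x_r-x'_r),\qquad D_r=\int_0^1\nabla_xg\big(r,\theta x_r+(1-\theta)x'_r\big)\,d\theta .$$

By (3), $|D_r|\le L$. By (4), for $r,\rho<T$,

$$|D_r-D_\rho|\le L_N\big(|r-\rho|^\beta+|x_r-x_\rho|^\alpha+|x'_r-x'_\rho|^\alpha\big).$$

Since $\beta q\ge1$ and $\alpha q\ge p$, it follows that $|D|_{q,t}\le L+L_N(T^\beta+2N^\alpha)$. Finally, $|\cdot|_{q,t}$ is submultiplicative and $q\ge p$, so

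$$|D(x-x')|_{q,t}\le2\,|D|_{q,t}\,\|x-x'\|_{t-}.\qquad ∎$$

The right-hand sides of (9) and (10) involve $x$ and $x'$ only strictly before time $t$. This allows weights to absorb large jumps of $a$ and $z$.

**Lemma 4.** *For each $K>0$ there are times $0<t_1<\dots<t_m=T$ and weights $c_j>0$, with $\sum_jc_j\le1$, such that the seminorm*

$$[x]=\sum_{j=1}^mc_j\|x\|_{t_j-}$$

*has the following property. If $x,y\in\mathcal V$, $y_0=0$, $b\ge0$ and*

$$V_p(y;[s,t])\le K\omega(s,t)\,(b+\|x\|_{t-})\qquad(0\le s<t\le T),$$

*then $[y]\le\frac12(b+[x])$.*

*Proof.* Choose $\delta>0$ with $K(\delta+\delta^{1/p})\le\frac14$. The function

$$\eta(t)=V_1(a;[0,t])+V_p(z;[0,t])^p$$

is finite and nondecreasing. Cut $[0,T]$ where $\eta$ passes a multiple of $\delta$. This gives $0=t_0<\dots<t_m=T$ such that $\eta$ varies by at most $\delta$ on each open interval $(t_{j-1},t_j)$.

Since $V_1$ and $V_p^p$ are superadditive, $K\omega(s,t)\le\frac14$ for $t_{j-1}<s<t<t_j$. By right-continuity of $a$ and $z$, this also holds for $s=t_{j-1}$.

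Put $M=1+K\omega(0,T)$, $\phi_0=0$, and $\phi_j=b+\|x\|_{t_j-}$ for $j\ge1$. Splitting $[0,t_j)$ at $t_{j-1}$ gives

$$\|y\|_{t_j-}\le V_p(y;[0,t_{j-1}])+V_p(y;[t_{j-1},t_j))\le M\phi_{j-1}+\tfrac14\phi_j .$$

Multiply by $c_j=(4M)^{-j}$ and sum over $j$. Since $Mc_j=\frac14c_{j-1}$, we obtain

$$[y]\le\tfrac12\sum_{j=1}^mc_j\phi_j\le\tfrac12(b+[x]).\qquad ∎$$

**Proof of Theorem 2(a).** Let $\Gamma y$ be the first component of $\mathrm{ESP}(y,l,u)$, and put $\Phi=\Gamma\circ Y$. Since $\Gamma h=h$, (2) shows that $\Gamma y\in\mathcal V$ whenever $y\in\mathcal V$. So $x^0=\Gamma\xi\in\mathcal V$, and by (9), $\Phi$ maps $\mathcal V$ into itself. The solutions are exactly the pairs $(x,x-Y(x))$ with $\Phi x=x$.

Every seminorm from Lemma 4 is equivalent to $\|\cdot\|_{T-}$, and by (2) it satisfies

$$[\Gamma y-\Gamma y']\le(d+1)[y-y'].$$

*Boundedness.* Apply Lemma 4 with $K=(d+1)C$ and $b=1$. By (9),

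$$[x^{n+1}-x^0]\le\big[(d+1)(Y(x^n)-\xi)\big]\le\tfrac12(1+[x^n]).$$

By induction, $[x^n]\le2[x^0]+1$. Hence $\sup_n\|x^n\|_{T-}<\infty$.

*Contraction.* Given $N$, apply Lemma 4 with $K=(d+1)C_N$ and $b=0$, and call the resulting seminorm $[\cdot]_N$. By (10),

$$[\Phi x-\Phi x']_N\le\tfrac12[x-x']_N\qquad\text{whenever }\|x\|_{T-},\|x'\|_{T-}\le N. \tag{11}$$

*Conclusion.* Taking $N\ge\sup_n\|x^n\|_{T-}$ gives $\|x^{n+1}-x^n\|_{T-}=O(2^{-n})$. This holds for every $T$, and the $p$-variation norm is complete. So there is $x\in\mathcal V$ with $\|x^n-x\|_T\to0$ for every $T$.

By (11), $\Phi x=\lim\Phi x^n=x$. By (10), $k^n=x^n-Y(x^{n-1})$ converges to $k=x-Y(x)$ in every $\|\cdot\|_T$. Finally, (11) applies to any two fixed points once $N$ is large, so they agree on $[0,T)$ for every $T$. ∎

**Proof of Theorem 2(b).** Apply (a) path by path. The map $Y$ preserves adaptedness: its $dz$-integral is a limit of Riemann sums, and its $da$-integral has a progressively measurable integrand. The map $\Gamma$ preserves adaptedness by (7), where right-continuity lets us restrict the suprema and infima to rational times and $t$. So all Picard iterates are adapted, and so is their limit. ∎
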